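# The computational cost of testing isomorphism of metric-measure spaces from samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given two samples, we want to decide whether the underlying metric-measure spaces are isomorphic or at $p$-Gromov–Wasserstein distance at least $\varepsilon$. For spaces of dimension $d$, in the sense of a lower bound on the mass of balls, polynomially many points in $1/\varepsilon$ suffice. We determine how much computation is needed.

Set $1/\theta=1/p+1/d$. For $d\ge1$ and polynomial sample sizes, the optimal running time is $\exp(\varepsilon^{-\theta+o(1)})$: we give a test, and a matching lower bound under the exponential hardness of Ring-LWE. Under the ordinary LWE assumption, no polynomial-time test has a polynomial separation rate, even for Euclidean data. For $d<1$, the problem is equivalent to graph isomorphism.

The same exponent governs signatures, with no complexity assumption. For $d\geq1$, signatures built on $k$ anchor points determine a space to within $k^{-1/\theta}$, and no better, up to logarithmic factors.

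## 1 Introduction

Two data sets recorded in unrelated coordinates can still be compared through their internal distances. The usual model is a **metric-measure space** (mm-space) $(\mathcal X,\delta,\mu)$, here a compact metric space with a Borel probability measure. Two mm-spaces are **isomorphic** if some isometry between the supports carries one measure to the other.

**Definition 1 (Gromov–Wasserstein distance [16]).** For $p\ge1$, the distortion of a coupling $\pi$ of $(\mathcal X,\delta,\mu)$ and $(\mathcal Y,\gamma,\nu)$ is
$$\mathrm{dis}(\pi)=\Big(\iint|\delta(x,x')-\gamma(y,y')|^p\,\pi(dx,dy)\,\pi(dx',dy')\Big)^{1/p},$$
and $GW_p(\mathcal X,\mathcal Y)=\frac12\inf_\pi\mathrm{dis}(\pi)$.

This is a metric on isomorphism classes. For two measures on one space, it is at most their Wasserstein distance $W_p$ [16].

Brécheteau [5] asked for a pseudo-distance between mm-spaces that is stable, discriminative and easy to compute, and for a test of isomorphism based on it. Her DTM-signature is stable and cheap, but some non-isomorphic spaces share it. The same is true of the distribution of distances used in [21]. The laws of all random distance matrices do determine the space [12], and have been used to build statistics [22]. Tests based on $GW$ itself exist for discrete spaces [19, 20]. Hur, Khoo and Wang [14] obtain a metric comparable to $GW$ from pairs of reference points, but it is defined by a non-convex optimisation problem.

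These works leave open whether the three requirements are compatible. Computing $GW_p$ is NP-hard [6], but this does not settle the matter, because a test only has to tell exact isomorphism from a definite discrepancy. We study the question on the following class, which is the $(a,d)$-standard class of [5] after a change of unit length.

**Definition 2 (Standard spaces).** An mm-space belongs to $\mathcal M_d$ if $\mu(\overline B(x,r))\ge\min\{1,r^d\}$ for all $x\in\mathcal X$ and $r>0$.

Such a space has diameter at most $1$. For $r\le1$ it has an $r$-net with at most $(2/r)^d$ points.

**Definition 3 (Test).** A **test at separation $\varepsilon$** is a randomised algorithm that receives $\varepsilon$ and the distance matrices of independent $n$-samples from $\mathcal X,\mathcal Y\in\mathcal M_d$. It must reject with probability at most $1/10$ if the spaces are isomorphic, and at least $9/10$ if $GW_p(\mathcal X,\mathcal Y)\ge\varepsilon$.

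Real inputs are read through rational approximations of any requested precision, and time is counted in bit operations. The numbers $p\geq1$ and $d>0$ are fixed and rational. Unless stated otherwise, constants $c,C$ depend only on them. We set
$$\theta=\frac{pd}{p+d}.$$

Our results are the following.

- There is a test with polynomial sample size and running time $\exp(O(\varepsilon^{-\theta}\log^2\frac1\varepsilon))$ (Theorem 8).
- For $d\ge1$, the exponent $\theta$ cannot be lowered with any polynomial sample size, if Ring-LWE is exponentially hard. Under ordinary LWE, no test runs in polynomial time (Theorem 9). The three requirements above are then incompatible in their Hölder form (Corollary 10).
- For $d<1$, the problem is equivalent to graph isomorphism (Theorem 11).
- For $d\ge1$, a hierarchy of signatures whose first level contains all DTM-signatures has resolution $k^{-1/\theta}$ at level $k$, up to logarithms (Theorem 7).

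Only Theorem 9 and Corollary 10 depend on complexity assumptions.

Several of our tools have precedents. Enumerating the images of a few anchors goes back to Arora, Frieze and Kaplan [1]. Dahan, Grohe, Neuen and Novotný [11] prove related upper and Weisfeiler–Leman lower bounds for dense graphs. Linear equations were encoded in graphs by Cai, Fürer and Immerman [9], and robustly in [17]. Bürgisser et al. [8] relate distances between torus orbits to lattice problems, and [7] derives statistical hardness from lattices.

The main new ingredient is a way to place a linear circuit in a space of dimension one, so that its symmetries are exact and a constant fraction of errors remains visible to $GW_p$. The noise of an LWE instance is stored in the measure only, where a sample cannot detect it. This is why the lower bound applies to the exact null hypothesis.

Section 2 concerns anchors, Section 3 signatures and Section 4 tests. The longer proofs are in the Appendix.

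## 2 Anchors to discriminate between points

For a tuple of **anchors** $a\in\mathcal X^k$, let $z_a(x)=(\delta(x,a_i))_{i\le k}$. Put $\Delta(x,y)=\|\delta(x,\cdot)-\delta(y,\cdot)\|_{L^p(\mu)}$.

**Definition 4.** The tuple $a$ is **$\varepsilon$-resolving** if $\Delta(x,y)\le2\|z_a(x)-z_a(y)\|_\infty+\varepsilon$ for all $x,y$.

An $\varepsilon$-net may need $\varepsilon^{-d}$ points. Far fewer are needed to resolve the space.

**Proposition 5.** *Let $\mathcal X\in\mathcal M_d$ and $\varepsilon\le1/2$. If $k\ge C\varepsilon^{-\theta}\log\frac1\varepsilon$, a $k$-sample from $\mu$ is $\varepsilon$-resolving with probability at least $0.99$.*

*Proof.* Fix $x,y$ with $\Delta=\Delta(x,y)\ge\varepsilon/2$. The function $g=|\delta(x,\cdot)-\delta(y,\cdot)|$ is $2$-Lipschitz. Let $h=\max g$ and $w=\mu\{g\ge\Delta/2\}$.

The ball of radius $h/4$ around a maximiser gives $w\ge(h/4)^d$. The inequality $\Delta^p\le(\Delta/2)^p+h^pw$ gives $w\ge(\Delta/2h)^p$. Hence
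$$w^{1/\theta}=w^{1/d}w^{1/p}\ge\Delta/8\ge\varepsilon/16.$$

Take an $\varepsilon/12$-net. Outside an event of probability $(24/\varepsilon)^{2d}\exp(-k(\varepsilon/16)^\theta)$, every such pair of net points has an anchor at which $g\ge\Delta/2$. All pairs of net points then satisfy $\Delta(x,y)\le2\|z_a(x)-z_a(y)\|_\infty+\varepsilon/2$. Moving two arbitrary points to the net changes $\Delta(x,y)$ and $\|z_a(x)-z_a(y)\|_\infty$ by at most $\varepsilon/6$ each. ∎

## 3 Anchored signatures to discriminate between metric-measure spaces

**Definition 6 (Anchored signature).** For $a\in\mathcal X^k$, let $\mathcal L_a$ be the law of the distance matrix of $(a_1,\dots,a_k,x,x')$, where $x,x'$ are independent with law $\mu$. The **signature of order $k$**, written $\Sigma_k(\mathcal X)$, is the law of $\mathcal L_a$ when $a$ has law $\mu^{\otimes k}$.

The distance to the measure at a point $a$ is a function of the law of $\delta(a,x)$. So $\Sigma_1$ determines the DTM-signatures for all mass parameters, as well as the eccentricities and local distributions of distances of [16]. Moreover, $\Sigma_k$ determines the law of the distance matrix of a $(k+2)$-sample.

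**Theorem 7.** *For $d\ge1$ and $k\ge2$,*
$$\frac{c\,k^{-1/\theta}}{(\log k)^{C}}\le\sup\big\{GW_p(\mathcal X,\mathcal Y):\mathcal X,\mathcal Y\in\mathcal M_d,\ \Sigma_k(\mathcal X)=\Sigma_k(\mathcal Y)\big\}\le C\Big(\frac{\log k}{k}\Big)^{1/\theta}.$$

*Proof.* The lower bound is proved in Appendix B.2. For the upper bound, let $\varepsilon$ be the right-hand side. We may assume $\varepsilon\le1/2$.

The set $\{\mathcal L_b:b\in\mathcal Y^k\}$ is compact and has full mass for $\Sigma_k(\mathcal Y)=\Sigma_k(\mathcal X)$. By Proposition 5, there are therefore an $\varepsilon$-resolving $a\in\mathcal X^k$ and some $b\in\mathcal Y^k$ with $\mathcal L_a=\mathcal L_b$. In particular, $z_a$ and $z_b$ have the same law.

Draw $z$ from this law. Given $z$, draw independently $x,\tilde x$ from $\mu(\cdot\mid z_a=z)$ and $y$ from $\nu(\cdot\mid z_b=z)$. Let primes denote an independent copy. Since $\mathcal L_a=\mathcal L_b$, the variables $\delta(x,x')$, $\delta(\tilde x,\tilde x')$ and $\gamma(y,y')$ are i.i.d. given $(z,z')$. The law of $(x,y)$ is thus a coupling with distortion
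$$\|\delta(x,x')-\delta(\tilde x,\tilde x')\|_{L^p}\le\|\Delta(x,\tilde x)\|_{L^p}+\|\Delta(x',\tilde x')\|_{L^p}\le2\varepsilon.\qquad∎$$

## 4 An algorithm to compare metric-measure spaces from samples, and its optimality

### 4.1 The algorithm

Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be the samples. Put $\eta=\varepsilon/30$, and let $k$ be the number of anchors given by Proposition 5 for $\eta$.

1. Set $a=(X_1,\dots,X_k)$.
2. For each $b\in\{Y_1,\dots,Y_n\}^k$, solve the assignment problem $\min_\sigma\sum_i\|z_a(X_i)-z_b(Y_{\sigma(i)})\|_\infty^p$.
3. For each optimal permutation found, compute the distortion of the associated coupling of the empirical measures $\hat\mu_n$ and $\hat\nu_n$.
4. Reject if all these distortions exceed $\varepsilon$.

### 4.2 Validity of the method

We use Theorem 1.1 of [3]. On a space of diameter at most $1$ with covering numbers $N(s)$, for $0<t<1$,
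$$\mathbb E\,W_p(\hat\mu_n,\mu)\le C\Big(t+n^{-1/2p}\int_t^1N(s)^{1/2p}ds\Big).$$
On $\mathcal M_d$, this gives
$$\mathbb E\,W_p(\hat\mu_n,\mu)\le Cn^{-1/\max\{d,2p\}}\log n.\tag{1}$$

**Theorem 8.** *For $\varepsilon\le 1/2$ and $n=\lceil C\varepsilon^{-\max\{d,2p\}}\log^C\frac1\varepsilon\rceil$, the algorithm is a test at separation $\varepsilon$. It runs in time $\exp(O(\varepsilon^{-\theta}\log^2\frac1\varepsilon))$.*

*Proof.* The running time is $n^{k+O(1)}$. By (1), with probability at least $0.98$ both empirical measures are within $\eta$ of the true ones in $W_p$. Assume this is so.

If $GW_p(\mathcal X,\mathcal Y)\ge\varepsilon$, every coupling of the empirical measures has distortion at least $2\varepsilon-4\eta>\varepsilon$, and we reject.

If the spaces are isomorphic, identify them. With probability at least $0.99-k\exp(-n\eta^d)\ge0.98$, the tuple $a$ is $\eta$-resolving and each $a_i$ has a point $b_i$ of the second sample within distance $\eta$. Consider this $b$ and its permutation $\sigma$. The following bounds hold for $L^p$-means over $i$:

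- The optimal assignment cost is at most $W_p(\hat\mu_n,\hat\nu_n)+\eta\le3\eta$.
- Hence the mean of $\|z_a(X_i)-z_a(Y_{\sigma(i)})\|_\infty$ is at most $4\eta$.
- Hence the mean of $\Delta(X_i,Y_{\sigma(i)})$ is at most $9\eta$.

Replacing $\mu$ by $\hat\mu_n$ or $\hat\nu_n$ in the definition of $\Delta$ changes it by at most $2\eta$. Inserting $\delta(Y_{\sigma(i)},X_j)$ between $\delta(X_i,X_j)$ and $\delta(Y_{\sigma(i)},Y_{\sigma(j)})$ bounds the distortion by $22\eta<\varepsilon$, and we accept.

Both conclusions persist if distances are read with precision $\varepsilon/100$. ∎

Given $n$ points, unlimited computation thus achieves separation $n^{-1/\max\{d,2p\}+o(1)}$. Running the algorithm on a subsample achieves separation $C((\log\log n)^2/\log n)^{1/\theta}$ in time polynomial in $n$.

### 4.3 The case $d\ge1$: lower bounds

In the **Learning With Errors** problem (LWE) [18], one is given a uniform matrix $A_0\in(\mathbb Z/q)^{M\times D}$ and a vector of length $M$. The vector is either uniform and independent of $A_0$, or equal to $A_0s+\xi$. Here $s$ is uniform and $\xi$ is rounded Gaussian noise, scaled so that $\|\xi\|_\infty\le\beta q$ with probability $1-o(1)$. We take $q\ge50$. An algorithm **solves** the problem if it distinguishes the two cases with advantage at least $1/2$ for all large $D$.

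In **Ring-LWE** [15], $D$ is a power of two and $A_0$ is a stack of matrices of multiplication by uniform elements of $(\mathbb Z/q)[T]/(T^D+1)$. These blocks are Toeplitz matrices.

We use three usual hypotheses.

- **(L)** For every constant $B>0$, there is a polynomially bounded $q$ such that no polynomial-time algorithm solves LWE with $\beta=D^{-B}$ and $M=D^2$.
- **(L′)** For some $\eta\in(0,1)$ and some $q=2^{O(D^\eta)}$, no algorithm solves LWE with $\beta=2^{-D^\eta}$ and $M=D^2$ in time $2^{O(D^\eta)}$.
- **(R)** For every constant $B>0$, there is a polynomially bounded $q$ such that, for every $\eta>0$, no algorithm solves Ring-LWE with $\beta=D^{-B}$ and $M=D\lceil\log^2D\rceil$ in time $\exp(D^{1-\eta})$.

Hypothesis (L) follows from the worst-case hardness of approximating the length of a shortest lattice vector within polynomial factors [4, 18]. For the cost of known attacks, see [13].

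**Theorem 9.** *Let $d\ge1$.*

1. *Under (R), for all $B,\eta>0$, no test on $\mathcal M_d$ has both sample size at most $\varepsilon^{-B}$ and running time at most $\exp(\varepsilon^{-\theta+\eta})$ for all small $\varepsilon$.*
2. *Under (L), no test on $\mathcal M_d$ runs in time polynomial in $1/\varepsilon$. This remains true for measures on $\mathbb R^N$ with $N\le1/\varepsilon$, when the algorithm sees the coordinates and the null hypothesis is equality up to an orthogonal map.*
3. *Under (L′), there is a constant $B$ such that no algorithm running in time polynomial in $n$ is a test at separation $(\log n)^{-B}$ for all large $n$.*

*Proof.* See Appendix B.1. ∎

Part 1 matches Theorem 8. Part 2 excludes every rate $n^{-c}$ in polynomial time. Part 3 shows that the logarithmic rate found in Section 4.2 is unavoidable, up to its exponent.

**Corollary 10.** *Assume (L) and $d\ge1$. No pseudo-metric $\mathfrak d$ on mm-spaces of diameter at most $1$ has the three following properties, whatever the positive constants $c,C,\alpha,\alpha'$:*

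- *stability: $\mathfrak d\le C\,GW_p^{\alpha}$;*
- *discrimination: $\mathfrak d\ge c\,GW_p^{\alpha'}$ on $\mathcal M_d$;*
- *computability: between empirical measures, $\mathfrak d$ can be computed to precision $\tau$ in time polynomial in $n$ and $1/\tau$.*

*Proof.* By stability and (1), the plug-in value from polynomially many points is within $c\varepsilon^{\alpha'}/4$ of $\mathfrak d(\mathcal X,\mathcal Y)$ with probability at least $0.9$. Comparing it with $c\varepsilon^{\alpha'}/2$ would give a polynomial-time test. ∎

### 4.4 The case $d<1$

Below dimension one, a space splits canonically into small clusters, and the problem becomes combinatorial.

**Theorem 11.** *Let $d<1$. There is a test on $\mathcal M_d$ that runs in time polynomial in $1/\varepsilon$, apart from one call to a graph isomorphism algorithm on graphs of polynomial size. Conversely, a polynomial-time test would give a randomised polynomial-time algorithm for graph isomorphism.*

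*Proof.* See Appendix C. ∎

With Babai's algorithm [2], the running time is $\exp(\log^C\frac1\varepsilon)$. So under (R), the cost jumps at $d=1$ from quasi-polynomial to $\exp(\varepsilon^{-p/(p+1)+o(1)})$.

## 5 Concluding remarks and perspectives

Under (L), a polynomial-time signature test must have blind spots at every polynomial resolution. The limitations of the DTM-signature are one instance of this.

Two questions remain. First, we have not determined the exponent of $\log n$ in the best polynomial-time rate, since our sharp bound concerns sample sizes polynomial in $1/\varepsilon$. Second, our hard spaces have large symmetry groups, and the lower bounds say nothing about Euclidean data of fixed ambient dimension. It would be useful to characterise the classes of spaces that admit efficient tests.

# Appendix

## A Spaces built from linear circuits

### A.1 Cells, links and measures

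Let $\mathbb T=\mathbb R/\mathbb Z$ and $C_N=\frac1N\mathbb Z/\mathbb Z$. For $t\in\mathbb T$, let $\|t\|$ be its distance to $0$, let $\{t\}\in[0,1)$ be its representative, and put $\chi(t)=\exp(2\pi it)$.

A **linear circuit** modulo a prime $\ell$ has $D\ge2$ input nodes, followed by gates. Each gate computes $\lambda v+\lambda'v'$ from two distinct earlier nodes $v,v'$, with integers $\lambda,\lambda'\in[0,\ell)$. A list of $M$ nodes gives the outputs. We evaluate the circuit on elements of $C_\ell$.

The construction starts from the following data:

- a product $Q=\ell_1\cdots\ell_L\ge3$ of distinct primes, the largest of which is $P$ (so $L\le P$);
- an integer matrix $A$ of size $M\times D$;
- for each $j\le L$, a circuit computing $A$ modulo $\ell_j$.

Let $S$ be the total number of nodes, and let $K=2^J$ be the least power of two with $K\ge S+M(L+1)$.

We form $K$ disjoint **cells** $H_u$, labelled by $u\in\{0,1\}^J$. Each is a copy of a finite subgroup of $\mathbb T^2$ and carries a homomorphism $\mathrm{val}:H_u\to\mathbb T$. A **link** goes from a cell to one coordinate of another cell. In the table, $1\le i\le M$ and $1\le j\le L$.

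| Cell | Group | $\mathrm{val}(x)$ | Incoming links |
|---|---|---|---|
| input of circuit $j$ | $C_{\ell_j}\times\{0\}$ | $x_1$ | none |
| gate $\lambda v+\lambda'v'$ of circuit $j$ | $C_{\ell_j}\times C_{\ell_j}$ | $\lambda x_1+\lambda'x_2$ | $v\to x_1$ and $v'\to x_2$ |
| adder $(i,1)$ | $\{0\}\times C_{\ell_1}$ | $x_2$ | output $i$ of circuit $1\to x_2$ |
| adder $(i,j)$, $j\ge2$ | $C_Q\times C_{\ell_j}$ | $x_1+x_2$ | adder $(i,j-1)\to x_1$ and output $i$ of circuit $j\to x_2$ |
| dial $i$ | $C_Q\times\{0\}$ | $x_1$ | adder $(i,L)\to x_1$ |

The remaining cells are single points. No cell has more than one factor $C_Q$ besides its prime factors, which is what keeps the dimension equal to one.

Two cells are joined by at most one link. Links leaving circuit nodes are called **discrete**. The $ML$ links leaving adders are called **circular**. The **angle** of a link $e$ from $v$ to coordinate $h$ of $u$ is
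$$\varphi_e(x,y)=x_h-\mathrm{val}(y),\qquad x\in H_u,\ y\in H_v.$$

Let $\mathcal Z$ be the union of the cells and of $J+1$ further points $o_0,\dots,o_J$, the **beacons**. For $b\in\mathbb T^M$, define a probability measure $\mu_b$ on $\mathcal Z$. It gives mass $3/4$ to $o_0$, mass $1/(8J)$ to each other beacon, and mass $1/(8K)$ to each cell. It is uniform within each cell, except that on dial $i$ it has density
$$1+\tfrac12\cos2\pi(x_1-b_i)$$
with respect to the uniform law. Since $Q\ge3$, the mean of $\chi(x_1)$ on dial $i$ is $\chi(b_i)/4$.

Every $\sigma\in C_Q^D$ is uniquely a sum of vectors $\sigma^{(j)}\in C_{\ell_j}^D$. Feed $\sigma^{(j)}$ to circuit $j$ and propagate values along the links. This gives elements $t_u(\sigma)\in H_u$ for which all angles vanish, and dial $i$ receives $(A\sigma)_i$. Let $T_\sigma$ fix the beacons and translate each $H_u$ by $t_u(\sigma)$. Then
$$T_\sigma\text{ preserves all angles and maps }\mu_0\text{ to }\mu_{A\sigma}.\tag{2}$$

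### A.2 Two adapted metrics

Put $\Lambda=10^5P$ and
$$\psi(t)=\min\big\{\{t\},\ \Lambda(1-\{t\})\big\}.$$
This function is $\Lambda$-Lipschitz on $\mathbb T$, with values in $[0,1]$. It equals $\{t\}$ outside the arc $\{t\}>\Lambda/(\Lambda+1)$. That arc misses every $C_{\ell_j}$ and contains at most a fraction $1/\Lambda$ of $C_Q$.

**Definition 12.** A metric $\delta$ on $\mathcal Z$ is **$\kappa$-adapted** if:

- (a) every $T_\sigma$ is an isometry;
- (b) $|\delta(o_0,x)-\delta(o_0,x')|\ge\kappa$ whenever $x\ne x'$ and one of them is a beacon;
- (c) if $x,x'$ lie in different cells, then $|\delta(o_j,x)-\delta(o_j,x')|\ge\kappa$ for some $j\ge1$;
- (d) for each link $e$ from $v$ to $u$, all $x,x'\in H_u$ and all $y,y'\in H_v$,
$$|\delta(x,y)-\delta(x',y')|\ge\kappa\big(|\psi(\varphi_e(x,y))-\psi(\varphi_e(x',y'))|-2/\Lambda\big).$$

**Lemma 13.** *Let $d\ge1$.*

1. *There is a $\kappa$-adapted metric with $\kappa\ge cK^{-1/d}/(JP^4)$ such that $(\mathcal Z,\delta,\mu_b)\in\mathcal M_d$ for all $b$.*
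2. *There is an embedding of $\mathcal Z$ in a Euclidean space of dimension at most $(KP)^C$ whose metric is $\kappa$-adapted with $\kappa\ge(KP)^{-C}$. The maps $T_\sigma$ extend to orthogonal maps, and $(\mathcal Z,\delta,\mu_b)\in\mathcal M_1\subset\mathcal M_d$ for all $b$.*

*Distances, and coordinates in the second case, are computable in time polynomial in $K$, $P$, $\log Q$ and the number of digits requested.*

*Proof of part 1.* Put $r_j=2^{-\lceil j/d\rceil}$, $r=r_J$ and $\kappa=r/(2\Lambda P^3J)$. For $u\ne v$, let $\rho(u,v)=r_j$, where $j$ is the length of their common prefix. This is an ultrametric with values in $[r,1]$. Within a cell, write $|x-y|=\max_h\|x_h-y_h\|$. For $x\in H_u$ and $y\in H_v$, set
$$\delta(x,y)=\begin{cases}rP^{-2}|x-y|&\text{if }u=v,\\ \rho(u,v)+\kappa\,\psi(\varphi_e(x,y))&\text{if a link $e$ goes from $v$ to $u$},\\ \rho(u,v)&\text{if $u\ne v$ are not linked},\end{cases}$$
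and extend by symmetry. For $i,j\ge1$, set
$$\delta(o_0,x)=2,\quad\delta(o_j,x)=2+\kappa u_j,\quad\delta(o_0,o_j)=2+j/J,\quad\delta(o_i,o_j)=|i-j|/J.$$

We check the triangle inequality.

- For points in three different cells, use the ultrametric inequality and $\kappa\le r\le\rho$.
- For two points in one cell and a third in another, note that cells have diameter at most $r$. Also, $\kappa\psi\circ\varphi_e$ is Lipschitz in each variable, with constant $2\Lambda P\kappa\le rP^{-2}$.
- For triangles involving beacons, consider the three sets $\{o_0\}$, $\{o_1,\dots,o_J\}$ and the union of the cells. Distances within a set are at most $2$, and distances between sets lie in $[2,3]$. Since $\kappa\le\min\{r,1/J\}$, the distance to an outside point is $1$-Lipschitz on each set.

Property (a) follows from (2). Properties (b), (c) and (d) are read off the formulas.

It remains to bound the mass of a ball of radius $s\le3$. For $\varrho\le1$, at least a fraction $\varrho/P^2$ of a cell lies within $|\cdot|$-distance $\varrho$ of any of its points. So for $s\le r$, a ball centred in a cell contains at least a fraction $s/r$ of that cell. Its mass is at least
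$$\frac1{16K}\,\frac sr\ge\frac1{16K}\Big(\frac sr\Big)^d\ge\frac{s^d}{16},$$
where we used $d\ge1$ and $Kr^d\le1$.

The ball of radius $2r_j$ contains all cells sharing the first $j$ bits of the label, and these have mass $2^{-j}/8$. This gives mass at least $cs^d$ for $r\le s\le3$. A ball centred at a beacon has mass at least $\min\{s,1\}/8$. Since the diameter is at most $3$, multiplying $\delta$ by a small constant puts the space in $\mathcal M_d$.

*Proof of part 2.* The derivative of $\psi$ has total variation $2(\Lambda+1)$, so $|\hat\psi(k)|\le\Lambda/(10k^2)$ for $k\ne0$. Hence the Fourier partial sum $\psi_N$ of order $N=\Lambda^2$ is uniformly within $1/\Lambda$ of $\psi$.

Give each link its own copy of $\mathbb C^{2N+1}$. For a link from $v$ to coordinate $h$ of $u$, map
$$x\in H_u\mapsto\big(\chi(kx_h)\big)_{|k|\le N},\qquad y\in H_v\mapsto\big(\overline{\hat\psi(k)}\,\chi(k\,\mathrm{val}(y))\big)_{|k|\le N},$$
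and map all other cells to $0$. Give also each cell its own copy of $\mathbb C^2$, in which its points are sent to $(\chi(x_1),\chi(x_2))$. Let $\Phi$ be the direct sum of all these maps.

The norm of $\Phi$ is constant on each cell. For points in different cells, $\langle\Phi(x),\Phi(y)\rangle$ equals $\psi_N(\varphi_e(x,y))$ if the cells are linked, and $0$ otherwise. Each $T_\sigma$ acts by a diagonal unitary map. The norm of $\Phi$ and its Lipschitz constant on each cell are bounded by some $G=(KP)^C$.

Put $\alpha=1/(4KP^2G)$ and read labels as integers in $[0,K)$. Place $o_j$ at $(j/J,0)$ for $0\le j\le J$, and place $x\in H_u$ at $(2+u/K,\ \alpha\Phi(x))$.

Each cell lies within $1/(16K)$ of its centre on the line, so (b) and (c) hold with gap $1/(2K)$. Between two linked cells, the squared distance is a constant minus $2\alpha^2\psi_N(\varphi_e)$. Distances are at most $4$, so (d) holds with $\kappa=\alpha^2/4$.

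Within a cell, $\delta(x,y)\le|x-y|/(KP^2)$. The mass bound at radii below $1/K$ is therefore obtained as in part 1, with $r=1/K$ and $d=1$. At larger radii it follows from the regular spacing of the cells. We rescale by a constant as before. ∎

### A.3 A lower bound for the Gromov–Wasserstein distance

**Proposition 14.** *Let $\delta$ be $\kappa$-adapted, and assume $M\ge4D\log_2Q$. Let $b$ be uniform on $C_q^M$, with $q\ge50$. With probability at least $1-2^{-M/2}$,*
$$GW_p\big((\mathcal Z,\delta,\mu_0),(\mathcal Z,\delta,\mu_b)\big)\ge\frac{10^{-19}\kappa}{(JP)^2}\Big(\frac M{K^2}\Big)^{1/p}.$$

*Proof.* Put $R=(10^9JP)^{p+1}$ and $\Gamma=M/(K^2R)\le1/(KR)$. Suppose that some coupling $\pi$ of $\mu_0$ and $\mu_b$ has $\mathrm{dis}(\pi)^p\le\kappa^p\Gamma$. We show that this confines $b$ to a set of probability at most $2^{-M/2}$. The claim then follows from $R^{1/p}\le10^{18}(JP)^2$.

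*Step 1: the coupling respects the cells.* Both marginals give mass $3/4$ to $o_0$, so $\pi\{(o_0,o_0)\}\ge1/2$. By (b), the pairs $x\ne x'$ that involve a beacon have $\pi$-mass at most $2\Gamma$. Hence $\pi\{(o_j,o_j)\}\ge1/(16J)$ for all $j\geq1$. By (c), the pairs lying in two different cells have mass at most $16J\Gamma$. It follows that, for every $u$,
$$\pi(H_u\times H_u)\ge\frac{1-\zeta}{8K},\qquad\zeta=144JK\Gamma\le10^{-6}.$$

Let $\pi_u$ be $\pi$ conditioned on $H_u\times H_u$. Its marginals are within $\zeta$, in total variation, of $\mu_0$ and $\mu_b$ conditioned on $H_u$. Their densities with respect to the uniform law are at most $2$.

Draw $(x_u,x'_u)$ from $\pi_u$, independently for all $u$, and set $t_u=x'_u-x_u$. For a link $e$ from $v$ to $u$, define
$$f_e=\varphi_e(t_u,t_v)=\varphi_e(x'_u,x'_v)-\varphi_e(x_u,x_v),\qquad g_e=\kappa^{-1}|\delta(x_u,x_v)-\delta(x'_u,x'_v)|.$$
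Distinct links join distinct pairs of cells. Therefore
$$\sum_e\mathbb E\,g_e^p\le(16K)^2\,\Gamma=256M/R.\tag{3}$$

*Step 2: few discrete links are violated.* On a discrete link, both angles lie in some $C_{\ell_j}$, where $\psi(t)=\{t\}$. If $f_e\ne0$, then (d) gives $g_e\ge1/P-2/\Lambda\ge1/(2P)$. By (3), the number $V$ of discrete links with $f_e\ne0$ satisfies
$$\mathbb E\,V\le\frac{256M(2P)^p}{R}\le\frac{10^{-15}M}{JP}.\tag{4}$$

*Step 3: circular links are nearly satisfied.* On a circular link, each of the two angles has density at most $2$ on $C_Q$. So each falls in the exceptional arc of $\psi$ with probability at most $2/\Lambda$. When neither does, (d) gives
$$\|f_e\|\le g_e+2/\Lambda\le3/\Lambda+\Lambda^{p-1}g_e^p.$$
In all cases $\|f_e\|\le1/2$. Summing over the $ML$ circular links and using (3),
$$\sum_{e\text{ circular}}\mathbb E\|f_e\|\le\frac{5ML}{\Lambda}+\frac{256M\Lambda^{p-1}}R\le10^{-4}M.\tag{5}$$

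*Step 4: the dials reveal $b$.* Let $\tau_i$ be the value $\mathrm{val}(t_u)$ at adder $(i,L)$. Let $x,x'$ be the first coordinates of the pair drawn in dial $i$. They are independent of $\tau_i$, and the link $e$ entering the dial has $f_e=x'-x-\tau_i$.

By Step 1, $\mathbb E\chi(x)$ and $\mathbb E\chi(x')$ are within $2\zeta$ of $1/4$ and $\chi(b_i)/4$ respectively. Since $4\|t\|\le|\chi(t)-1|\le2\pi\|t\|$,
$$\|b_i-\tau_i\|\le\tfrac14|\chi(b_i)-\chi(\tau_i)|\le|\mathbb E\chi(x')-\chi(\tau_i)\mathbb E\chi(x)|+4\zeta\le2\pi\,\mathbb E\big[\|f_e\|\,\big|\,\tau_i\big]+4\zeta.\tag{6}$$

*Step 5: counting.* The values $\mathrm{val}(t_u)$ at the circuit nodes form an evaluation of the circuits in which at most $V$ gates return a wrong value. Let $y_i$ be the sum of the $i$-th outputs of the $L$ circuits in this evaluation. Then $\tau_i-y_i$ is the sum of the $f_e$ over the links entering the adders $(i,1),\dots,(i,L)$. By (4), (5) and (6),
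$$\mathbb E\sum_i\|b_i-y_i\|\le10^{-3}M.$$
By Markov's inequality, some outcome satisfies both $V\le F:=M/(4JP)$ and $\sum_i\|b_i-y_i\|\le M/100$.

An evaluation with at most $F$ wrong gates is specified by its inputs and by the positions and values of the errors. Since $\log_2(KP)\le JP$, the number of such evaluations is at most
$$Q^D(SP+1)^F\le Q^D(KP)^F\le2^{M/2}.$$
They do not depend on $b$.

For a fixed $y$, the inequality $\sum_i\|b_i-y_i\|\le M/100$ forces $\|b_i-y_i\|\le1/50$ for at least half of the indices. This has probability at most $2^M(1/25+1/q)^{M/2}\le2^{-M}$. A union bound finishes the proof. ∎

With the metric of Lemma 13, part 1, the bound of Proposition 14 is at least
$$\varepsilon_*=c\,(JP)^{-6}K^{-1/d}(M/K^2)^{1/p}.\tag{7}$$

## B The lower bounds

We need circuits for $A$. Any $M\times D$ matrix has a circuit with $O(MD)$ nodes. Multiplication by a $D\times D$ Toeplitz matrix is part of a product of polynomials. Over any prime field, the bilinear algorithm of [10] computes this product with $O(D\log D\log\log D)$ operations. Fixing one factor gives a linear circuit of that size, constructible in polynomial time.

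### B.1 Proof of Theorem 9

**The reduction.** Take an instance of LWE or Ring-LWE, with the entries of $A_0$ in $\{0,\dots,q-1\}$. Divide the given vector by $q$ to obtain $b\in C_q^M$.

Let $Q$ be the smallest product of initial primes with $Q\ge Dq/\beta$. By Chebyshev's estimates, $\log Q$ and $P$ are $O(\log(Dq/\beta))$. Under each of the three hypotheses, $M\ge4D\log_2Q$ for large $D$. Put $A=\lfloor QA_0/q\rfloor$, entry by entry. This operation preserves Toeplitz blocks.

Build $\mathcal Z$ from $A$ and $Q$, with one of the metrics of Lemma 13. Suppose we have a test with sample size $n\le1/(100\beta)$, whose separation $\varepsilon$ is at most the bound of Proposition 14. Run it on $n$-samples from $\mu_0$ and $\mu_b$. These can be simulated by rejection sampling, with total variation error at most $1/100$, in time polynomial in $n$, $K$ and $\log Q$.

If $b$ is uniform, Proposition 14 shows that the test rejects with probability at least $0.89-o(1)$.

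Suppose instead that $b=(A_0s+\xi)/q$, with $s\in\{0,\dots,q-1\}^D$ and $\|\xi\|_\infty\le\beta q$. Put $\sigma=s/Q$. Then
$$\|b_i-(A\sigma)_i\|\le\beta+Dq/Q\le2\beta\quad\text{for all }i.$$
The densities on the dials of $\mu_b$ and $\mu_{A\sigma}$ differ by at most $2\pi\beta$, and the dials have total mass at most $1/8$. So these measures are within $\beta$ in total variation, and their $n$-samples are within $1/100$. By (2) and (a), $\mu_{A\sigma}$ and $\mu_0$ define exactly isomorphic spaces. The test therefore rejects with probability at most $0.12+o(1)$.

Thus the test solves the instance. It remains to choose the parameters.

**Part 1.** We may assume $\eta<\theta$. Choose $\eta'>0$ with $(1+\eta')(1-\eta/\theta)<1$. Let $\varepsilon$ be a power of two within a factor $2$ of $D^{-(1+\eta')/\theta}$. Then $n\le\varepsilon^{-B}$ is polynomial in $D$, so we can fix $B'$ such that $\beta=D^{-B'}$ satisfies $n\le1/(100\beta)$. Take the modulus given by (R) for $B'$.

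Now $P$, $L$ and $J$ are $O(\log D)$, and the Toeplitz circuits give $K\le D\log^{O(1)}D$. By (7),
$$\varepsilon_*\ge D^{-1/\theta}/\log^{O(1)}D\ge\varepsilon$$
for large $D$. The total running time is $\exp(\varepsilon^{-\theta+\eta})$ up to a polynomial factor. This is at most $\exp(D^{1-\eta''})$ for some $\eta''>0$, contradicting (R).

**Part 2.** Use the Euclidean metric and the circuits with $O(MD)$ nodes. For any choice of polynomially bounded $q$ and $1/\beta$, we have $K\le D^4$ and $P\le D$ for large $D$. So there is a constant $C$, independent of this choice, such that the ambient dimension is at most $D^C$ and the bound of Proposition 14 is at least $D^{-C}$.

Take $\varepsilon=D^{-C}$. A polynomial-time test reads polynomially many points, so we can choose $\beta=D^{-B'}$ with $n\le1/(100\beta)$. The reduction then contradicts (L). The isomorphisms $T_\sigma$ are orthogonal maps, as the statement requires.

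**Part 3.** Take the parameters of (L′) and $n=\lfloor1/(100\beta)\rfloor$, so that $\log n$ is of order $D^\eta$. Both $K$ and $P$ are polynomial in $D$. Hence (7) gives $\varepsilon_*\ge(\log n)^{-B}$ for some constant $B$. A test running in time polynomial in $n$ would solve LWE in time $2^{O(D^\eta)}$. ∎

### B.2 Proof of the lower bound in Theorem 7

Take $Q=q=53$ and $M=24D$, so that $M\ge4D\log_2Q$. Let $A$ be a uniformly random $M\times D$ Toeplitz matrix over $\mathbb F_{53}$. For every nonzero $y$, the vector $y^{\top}A$ is uniform. For a small constant $c_0$, fewer than $53^D$ vectors $y$ have at most $c_0D$ nonzero entries. So we can fix $A$ such that any $\lfloor c_0D\rfloor$ of its rows $A_i$ are independent.

Choose $D=O(k)$ with $4k+2\le c_0D$. The Toeplitz circuits give $K=O(D\log^2D)$. By Proposition 14 and (7), there is $b\in C_{53}^M$ such that $\mu_0$ and $\mu_b$ define spaces of $\mathcal M_d$ at distance at least $ck^{-1/\theta}/(\log k)^C$. We show that these spaces have the same $\Sigma_k$.

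Call the cell or beacon containing a point its *type*. Each type has the same mass under $\mu_0$ and $\mu_b$. Fix the types of the $k$ anchors, and identify $C_{53}$ with $\mathbb F_{53}$. Each map $\sigma\mapsto t_u(\sigma)$ is given by at most two linear forms. Let $U$ be the span of the forms attached to the cells of the anchors, so that $\dim U\le2k$.

We build a set $I$ of row indices, starting from $I=\emptyset$. As long as some nontrivial combination of at most two rows outside $I$ lies in $U+\mathrm{span}(A_i:i\in I)$, add the indices of those rows to $I$. By the independence of the rows, each step increases the dimension of $U\cap\mathrm{span}(A_i:i\in I)$. The process therefore stops with $|I|\le4k$. At that point:

- any one or two rows outside $I$ are independent modulo $U+\mathrm{span}(A_i:i\in I)$;
- in particular, $I$ contains the index of every dial that holds an anchor.

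Choose $\sigma$ with $(A\sigma)_i=b_i$ for all $i\in I$. On anchor tuples of the given types, $T_\sigma$ maps $\mu_0^{\otimes k}$ to $\mu_b^{\otimes k}$. It is thus enough to prove that $\mathcal L_a$, computed with $\mu_0$, equals $\mathcal L_{T_\sigma a}$, computed with $\mu_b$.

Fix also the types of the two additional points $x,x'$. By the first property above, there is $\sigma'$ that agrees with $\sigma$ on $U$ and on the rows in $I$, and satisfies $(A\sigma')_i=b_i$ for each dial $i$ containing $x$ or $x'$. Then $T_{\sigma'}$ is an isometry, $T_{\sigma'}a=T_\sigma a$, and $T_{\sigma'}$ maps $\mu_0$ to $\mu_b$ on the types of $x$ and $x'$. So the two laws of distance matrices agree conditionally on these types. Summing over the types completes the proof. ∎

## C Proof of Theorem 11

**The test.** For $\eta>0$, put $N=(4/\eta)^d$. Choose successively $\eta$, $\omega$ and $\tau$ so that
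$$6\eta N\le\varepsilon/2,\qquad\omega+(2N\omega)^{1/p}\le\varepsilon/2,\qquad\tau=c\min\{\eta/N,\ \omega/N^2\},$$
with $c$ small. Since $\eta N=4^d\eta^{1-d}$ and $d<1$, all three can be taken inverse polynomial in $1/\varepsilon$.

Let $\mathcal P_s$ be the partition of $\mathcal X$ in which two points are equivalent if they are joined by a chain with steps at most $s$. An $\eta/2$-net has at most $N$ points, so $\mathcal P_s$ has at most $N$ classes for $s\ge\eta/2$. For $s\le2\eta$, each class has diameter at most $3\eta N$. To see this, move a chain to the net and remove its repetitions.

Draw $t$ uniformly in $[\eta,2\eta]$ and $w$ uniformly in $[0,\omega]$, on sufficiently fine grids. Associate with $\mathcal X$ the complete graph on the classes of $\mathcal P_t$. Label each vertex by its mass, and each edge by the minimal distance between the two classes. Replace every label $x$ by the colour $\lfloor(x+w)/\omega\rfloor$. Do the same for $\mathcal Y$, with the same $t$ and $w$.

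Isomorphic spaces give isomorphic coloured graphs. Conversely, suppose the coloured graphs are isomorphic. Couple corresponding classes, leaving unmatched a mass of at most $N\omega$, which is coupled arbitrarily. The distortion is at most $6\eta N+\omega+(2N\omega)^{1/p}\le\varepsilon$, so $GW_p<\varepsilon$.

It remains to recover each coloured graph from a sample. With polynomially many points, with probability at least $0.99$, the sample is $\tau$-dense and estimates the mass of every class within $\tau$.

The partition $\mathcal P_s$ changes at most $N$ times for $s\geq\eta/2$. So $\mathcal P_{t-3\tau}=\mathcal P_{t+\tau}$, except with probability $O(\tau N/\eta)$. In that case, joining the sample points whose distance, read with precision $\tau$, is at most $t$ recovers exactly the traces of the classes. All labels are then known within $3\tau$, and all colours are correct except with probability $O(N^2\tau/\omega)$.

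For small $c$, both graphs are thus recovered with probability at least $0.9$. We reject if they are not isomorphic. Isomorphism of coloured graphs reduces in polynomial time to graph isomorphism.

**The converse.** Given a graph on $N$ vertices, choose a power of two $s$ with $N^{-1/d}/4\le s\le N^{-1/d}/2$. Put adjacent vertices at distance $s$ and other pairs at distance $2s$, and use the uniform measure. This space belongs to $\mathcal M_d$, and isomorphic graphs give isomorphic spaces.

Suppose two graphs are not isomorphic, and let $\pi$ be a coupling of their spaces. By the theorems of Birkhoff and Carathéodory, $N\pi$ is a convex combination of at most $N^2$ permutation matrices. So some permutation $\sigma$ satisfies $\pi\{(i,\sigma(i))\}\ge N^{-3}$ for all $i$. This permutation changes some distance by $s$. Hence $GW_p\ge\frac12sN^{-6/p}$, and a test at this separation decides whether the graphs are isomorphic. ∎
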